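\documentclass[cits]{PoS}
\usepackage{amsmath,amssymb}

\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bk}{\boldsymbol{\vartheta}}

\title{The crossover from ``broadening'' to ``softening'' in a medium-modified parton shower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{The crossover from ``broadening'' to ``softening''}

\abstract{The high-energy transverse momentum spectrum of a medium-modified,
angular-ordered shower is derived with running coupling, full quark and gluon
splitting functions, and exact conservation of energy and transverse momentum.
When soft radiation is enhanced at all scales, the yield above a cut turns from
enhancement to depletion at a single scale $k_\times\propto Q(\ln Q)^{-\lambda_\times}$,
near which the medium-to-vacuum ratio is a pure power. Both exponents are
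determined. When the enhancement is confined to low scales, the ratio equals one
at a point that does not depend on the medium.}

\begin{document}

A parton shower that develops in hot QCD matter should contain more partons with
moderate transverse momentum $k_\perp$ relative to its axis than a vacuum
shower, and fewer with very large $k_\perp$. Borghini~\cite{B1,B2} found both
trends in the model of Ref.~\cite{BW}, where the soft poles of the splitting
functions are multiplied by $1+f$. His calculation uses the modified leading
logarithmic approximation (MLLA) and a small-$x$ expansion. It gives negative
distributions in part of phase space, and its accuracy is in doubt at large
$k_\perp$, where one trend gives way to the other.

Here the shower is treated without these expansions. Let $Q$ be the jet
hardness, $Y=\ln(Q/\Lambda_{\rm QCD})$, and $N(k)$ the mean number of partons
with $k_\perp\ge k$. The main result is that for $Y\to\infty$ the medium enhances
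$N(k)$ below a single scale $k_\times$ and depletes it above, with
\begin{equation}\label{main}
k_\times={\cal K}\,Q\,Y^{-\lambda_\times},\qquad
\frac{N^{\rm med}(k)}{N^{\rm vac}(k)}\to\Big(\frac{k_\times}{k}\Big)^{\Delta}
\quad\text{at fixed }k/k_\times .
\end{equation}
The exponents follow from the common tangent to the vacuum and in-medium
anomalous dimensions, and do not depend on the infrared cutoff.
Section~\ref{s:context} recalls earlier work and the assumptions.
Section~\ref{s:shower} contains the precise statements and their proofs.

\section{On the analytical description of distorted showers}
\label{s:context}

In vacuum, the intrajet $k_\perp$ spectrum is known in MLLA and with
next-to-MLLA corrections~\cite{Basics,PRM}, and from factorization at finite
$x$~\cite{Kang}. For the model of Ref.~\cite{BW}, multiplicities and their
collimation have been computed~\cite{PR}, as well as the collimation of
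energy~\cite{PRR}. Monte Carlo showers with modified splitting functions also
display a softening~\cite{MC}. A crossover was read off the MLLA curves at
given energies, for the longitudinal spectrum in Ref.~\cite{BW} and for the
transverse one in Ref.~\cite{B2}. I know of no derivation of its uniqueness, its
energy dependence, or the shape of the ratio around it.

Reference~\cite{BW} also argued that $f$ should decrease with the scale. It
reported no analytical solution for that case, and suggested that broadening
would then be much reduced. This case is included below.

Later work has developed other descriptions, notably medium-induced cascades with
collisional broadening~\cite{BFM} and their combination with vacuum-like
emissions~\cite{CIMS}. The present results do not cover those dynamics. As in
Ref.~\cite{B1}, I assume that
\begin{itemize}
\item the branchings remain independent and angular-ordered in the medium;
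\item the jet is isolated, and is compared with a vacuum jet of the same energy.
\end{itemize}

Several ingredients are standard: the DGLAP anomalous dimensions and their
large-moment behavior, the double logarithmic function $S$ below~\cite{Basics},
the factor $\sqrt{1+f}$ in the logarithm of the multiplicity~\cite{B2,PR}, and
the factorization of a hard splitting from the later fragmentation. The methods
borrow from the theory of fragmentation processes~\cite{Bertoin} and of sharp
large deviations~\cite{BR}. The new elements are two-sided estimates for the
$k_\perp$ spectrum of the complete shower, from $k=0$ up to any fixed fraction of
the single-splitting limit $Q/4$, and the laws for the medium modification that
follow from them.

\section{A shower with exact energy and momentum conservation}
\label{s:shower}

A parton with energy $E$ initiates a jet with small opening angle $\Theta_0$, and
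$Q=E\Theta_0$. The shower evolves in $t=\ln(\Theta_0/\Theta)\geq0$. Each parton has a type
$A\in\{q,g\}$, an energy fraction $x$, a direction $\bth\in\mathbb R^2$ in units of
$\Theta_0$, and a local scale $s=Y-t+\ln x$. When it splits into fractions $z$
and $1-z$, the daughters have the directions
\[
\bth+(1-z)e^{-t}\,{\bf n},\qquad \bth-z\,e^{-t}\,{\bf n},
\]
where ${\bf n}$ is an independent, uniformly distributed unit vector. Thus
$\sum x$ and $\sum x\bth$ are conserved, and $k_\perp=Qx|\bth|$ is measured from
the true jet axis.

The relative transverse momentum of the daughters is $\Lambda_{\rm QCD}e^{s_z}$,
where $s_z=s-\ell_z$ and $\ell_z=-\ln[z(1-z)]$. A parton $A$ produces daughters
$B$ with fraction $z$ at the rate
\begin{equation}\label{W}
W_{AB}(z,s)={\bf 1}_{s_z\ge s_0}\,\frac{b}{s_z}\,P_{AB}(z)\,[1+\rho_{AB}(z,s)],
\qquad \rho_{AB}\ge-1,\quad |\rho_{AB}|\le Cs_z^{-1/2}.
\end{equation}
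Here $b/s_z=\alpha_s/\pi$, with $b=2/\beta_0$ and $\beta_0=11-2n_f/3>0$, and
$s_0=\ln(Q_0/\Lambda_{\rm QCD})>0$ is the cutoff. I take $N_c=3$ and $n_f\ge1$.
The letter $C$ denotes constants independent of $Y$. The splitting functions are
\begin{align*}
P_{qq}(z)&=P_{qg}(1-z)=C_F\frac{1+z^2}{1-z}+\delta P_q(z),\qquad
P_{gq}(z)=n_f[z^2+(1-z)^2],\\
P_{gg}(z)&=2N_c\Big[\frac1{z(1-z)}-2+z(1-z)\Big]+\delta P_g(z),
\end{align*}
with nonnegative additions
\[
\delta P_q=\frac{2C_Ff}{1-z}+O(1),\qquad \delta P_g=\frac{2N_cf}{z(1-z)}+O(1).
\]
Both $\delta P$ and $\rho$ respect the exchange of the daughters. Since both
daughters are counted, the total splitting rate is $\sum_B\int\dd z\,zW_{AB}$,
which is $O(\ln s)$ at large $s$. I distinguish three cases.
\begin{itemize}
\item The \emph{vacuum} has $\delta P=0$. The term $\rho$ can describe, for
instance, two-loop running.
\item A \emph{persistent medium} has $f>0$. The model of Ref.~\cite{BW} is the case
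where $\delta P$ consists of the poles alone.
\item A \emph{low-scale medium} has $\delta P=0$, but its $\rho$ differs from the
vacuum one. This includes any enhancement that falls as a power of the splitting
scale.
\end{itemize}
The spectra are mean counts in a probabilistic process, so they cannot be negative.

\medskip
Two tools are used throughout. For a locally Lipschitz function $v_A(s)$, define
$U^j_tv(Y)=\mean{\sum_px_p^j\,v_{A_p}(s_p)}$, where the sum runs over the partons
present at time $t$. At fixed $Y$ the rates and the number of partons are bounded.
Hence $\partial_tU_t^jv=U_t^j\cL_jv$, with
\begin{equation}\label{L}
(\cL_jv)_A(s)=-v_A'(s)+\sum_B\int_0^1\!\dd z\,W_{AB}(z,s)
\big[z^jv_B(s+\ln z)-z\,v_A(s)\big].
\end{equation}

\emph{Comparison.} Let $j\ge0$, $\epsilon\ge0$ and $v>0$. Let $F(s)$ be
nondecreasing and zero below $s_0$. Then
\begin{equation}\label{comp}
\cL_jv\le(\epsilon+F')v\ \Rightarrow\ U^j_tv\le e^{\epsilon t+F}v,\qquad
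\cL_jv\ge-F'v\ \Rightarrow\ U^j_tv\ge e^{-F}v .
\end{equation}
Indeed, splittings only lower $s$. So $\cL_j(ve^F)\le\epsilon ve^F$ in the first
case and $\cL_j(ve^{-F})\ge0$ in the second, and it remains to integrate over $t$.

\emph{Locality.} Let $j$ lie in a compact subset of ${\rm Re}\,j>0$, and write
$\sigma={\rm Re}\,j$. Define
\[
K_{AB}(j)=b\int_0^1\!\dd z\Big[z^jP_{AB}(z)-\delta_{AB}\,z\sum_{B'}P_{AB'}(z)\Big].
\]
Suppose that $v=O(s^\beta)$ and $v'=O(s^{\beta'})$ for $s\ge s_0$. Then
\begin{equation}\label{loc}
\cL_jv=-v'+\frac{K(j)\,v}{s}+O\big(s^{\beta-3/2}+s^{\beta'-1}\big).
\end{equation}
To see this, consider separately $\ell_z\le s/2$ and $\ell_z>s/2$, which gives
\begin{equation}\label{Wexp}
W_{AB}=\frac bs\,P_{AB}(z)\Big[1+O\big(s^{-1/2}(1+\ell_z)^2\big)\Big].
\end{equation}
Moreover $v(s+\ln z)-v(s)=O\big(s^{\beta'}|\ln z|(1+\ell_z)^{|\beta'|}\big)$ wherever $W\neq0$.
The pole at $z=1$ occurs only for $B=A$, and is canceled by $\ln z$ or by $z^j-z$.
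The pole at $z=0$ is made integrable by $z^\sigma$ or $z$. Powers of $\ell_z$ do not spoil
convergence, and Eq.~(\ref{loc}) follows.

\subsection{Longitudinal distribution of partons}
\label{s:long}

Let $u_A(j,Y)=\mean{\sum x^j}$ be summed over the final partons. It satisfies
$\cL_ju=0$, with $u=1$ for $s\le s_0$. If $v>0$ is constant below $s_0$, then $U_t^jv$ at
late times lies between constant multiples of $u$, so that (\ref{comp}) bounds $u$.

For real $j>0$, the off-diagonal entries of $K(j)$ are positive. Its larger
eigenvalue $\gamma(j)$ is therefore simple, with positive left and right
eigenvectors $l$ and $r$. Normalize them by $r_g=1$ and $l\cdot r=1$. Energy
conservation gives $\gamma(1)=0$ and $r(1)=(1,1)$.

Differentiate $(Kr)_A/r_A=\gamma$ twice with respect to $j$, and sum with the weights
$l_Ar_A$. Using $l_qK_{qg}r_g=l_gK_{gq}r_q$, one finds
\[
\gamma''=b\sum_{A,B}l_Ar_B\int_0^1\!\dd z\,z^jP_{AB}(z)
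\Big(\ln z+\frac{r_B'}{r_B}-\frac{r_A'}{r_A}\Big)^2>0 .
\]
Furthermore $\gamma$ decreases and $\gamma\ge K_{gg}$, which diverges as $j\to0$ and falls
only logarithmically as $j\to\infty$. For each $\lambda>0$ there is thus a unique
$j(\lambda)$ with $\gamma'(j)=-\lambda$. Define
\[
I(\lambda)=\min_{j>0}\,[\gamma(j)+j\lambda],\qquad\text{so that}\quad I'(\lambda)=j(\lambda).
\]

\paragraph{Moments of fixed order.}
Put $\bar s=\max(s,s_0)$. By Eq.~(\ref{loc}), the function
$v=r(\sigma)\bar s^{\gamma(\sigma)}$ satisfies $\cL_\sigma v=O(s^{-3/2})\,v$. Since $s^{-3/2}$ is
integrable, (\ref{comp}) shows that $u(\sigma,s)/s^{\gamma(\sigma)}$ is bounded above and away
from zero. Similarly $\cL_\sigma\bar s^\beta\le C\bar s^{\beta-1}$ for any real $\beta$. Taking
$F'=C/s$ for $s_0<s<C/\epsilon$, and zero otherwise, gives
\begin{equation}\label{Ut}
U_t^\sigma\,\bar s^\beta\le C_\epsilon\,e^{\epsilon t}\,\bar Y^\beta\qquad(\epsilon>0).
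\end{equation}

For complex $j$ one has $|u(j,s)|\le u(\sigma,s)$, and a crude bound on the rates gives
$u'=O(s^{\gamma(\sigma)+1})$. Two uses of Eq.~(\ref{loc}) improve this to
$u'=O(s^{\gamma(\sigma)-1})$. A third one yields
\begin{equation}\label{ode}
\frac{\dd u}{\dd\ln s}=K(j)\,u+O\big(s^{\gamma(\sigma)-1/2}\big).
\end{equation}

This equation is solved by variation of constants. Choose $\tau_0$ so small that, for
$|{\rm Im}\,j|\le\tau_0$, the eigenvalue $\gamma(j)$ stays isolated and
${\rm Re}\,\gamma(j)>\gamma(\sigma)-1/4$. For ${\rm Im}\,j\ne0$, the strict inequality
\[
{\rm Re}\,K_{AA}(j)+|K_{AB}(j)|\,r_B(\sigma)/r_A(\sigma)<\gamma(\sigma)\qquad(B\neq A)
\]
bounds the growth rate of $s^{K(j)}$ in the norm $\max_A|v_A|/r_A(\sigma)$. Hence, for each
$\tau_1$, there is a $\delta>0$ such that
\begin{equation}\label{uas}
u(j,Y)=\begin{cases}
Z(j)\,r(j)\,Y^{\gamma(j)}+O(Y^{\gamma(\sigma)-\delta}),&|{\rm Im}\,j|\le\tau_0,\\
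O(Y^{\gamma(\sigma)-\delta}),&\tau_0\le|{\rm Im}\,j|\le\tau_1 .
\end{cases}
\end{equation}
The estimates are uniform for $\sigma$ in compact sets. The amplitude $Z$ is continuous, and
positive at real $j$ by the lower bound on $u$. Only $Z$ depends on $s_0$ and $\rho$. Since
$u(1,Y)=1$, one always has $Z(1)=1$.

\paragraph{Moments of low order.}
Let $c=2N_cb(1+f)$. Uniformly for $0\le j\le1$,
\begin{equation}\label{usoft}
\ln u_A(j,Y)=\Phi(j)+O(\ln Y),\qquad \Phi(j)=\int_0^Y\!\dd s\,g_0,\qquad
g_0=\frac{\sqrt{j^2+4c/s}-j}{2}.
\end{equation}
To prove this, let $w=1$ below $s_0$ and let $w$ solve
\[
w'(s)=c\int_{s_0}^s\frac{\dd s'}{s'}\,e^{-j(s-s')}\,w(s').
\]
Then $g=w'/w$ obeys $g'=c/s-jg-g^2=-(g-g_0)(g+g_0+j)$. Comparison with a supersolution gives
$0\le g\le Cs^{-1/2}$. Also
\[
g-g_0=-\big[\ln(g+g_0+j)\big]'+\frac{g_0'}{g+g_0+j}.
\]
Since $|g_0'|\le g_0/s$ and $g_0+j\ge\sqrt{c/s}$, the integral of $g-g_0$ over any interval in
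$[s_0,Y]$ is $O(\ln Y)$. Thus $\ln w(Y)=\Phi(j)+O(\ln Y)$.

By (\ref{comp}), it now suffices to show that $\cL_jv=O(w/s)$ for $v_g=w$ and $v_q=(C_F/N_c)w$.
As $w$ increases and $g$ is bounded, every term in the integral of Eq.~(\ref{L}) is
$O(w/s)$, with gain and loss combined near $z=1$, except for the gain from the $1/z$ pole at
$z<1/2$. In that term put $s'=s+\ln z=s_z+O(z)$. Replacing $s_z$ by $s'$ in the coupling
and the cutoff, and extending the range to $z=1$, costs $O(w/s)$. What remains cancels $v_A'$,
up to the contribution of $\rho$. The latter is bounded by
\[
C\int_{s_0}^s\!\dd s'\,e^{-j(s-s')}\frac{w(s')}{s'^{3/2}}
\le C\big[s^{-1/2}w'(s)+e^{-js/2}w'(s/2)\big].
\]
The first term is $O(w/s)$. The second is at most $Cw(s)\exp[-\int_{s/2}^s(g+j)]$, where the
integral grows at least like $\sqrt s$. This proves Eq.~(\ref{usoft}).

\paragraph{Moments of high order.}
Let $G=2C_Fb(1+f)$. For every $\eta>0$ there is a $j_0$ such that, at large $Y$,
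\begin{equation}\label{uhard}
\ln u_A(j,Y)\le-(1-\eta)\,G\,\ln j\,\ln Y\qquad(j_0\le j\le\ln Y).
\end{equation}
Take $v_q=v_g=\max(s,s_1)^{-m}$, with $s_1=\sqrt{\ln Y}$ and $m=(1-\eta/2)G\ln j\le s_1$.
Below $s_1$ one has $\cL_jv\le0$, because $z^j\le z$. Above $s_1$ one has
$v(s+\ln z)\le v(s)/z$, so that
\[
\frac{(\cL_jv)_A}{v}\le\frac ms-\sum_B\int\!\dd z\,W_{AB}\,(z-z^{j-1}).
\]
The integrand is nonnegative. The part with $B=A$ and $1/j\le1-z\le1/2$ has
$s_z=s[1-o(1)]$, and contributes at least $[1-o(1)](G\ln j-C)/s$. This exceeds $m/s$ for
$j\ge j_0$. Then (\ref{comp}) gives $u\le(s_1/Y)^m$, which implies Eq.~(\ref{uhard}).

\subsection{Transverse momentum distribution}
\label{s:trans}

Let $N_A(k)$ refer to a jet initiated by $A$, and put $L=\ln(Q/k)$. Define
\[
H_{AB}(j)=b\int_0^1\!\dd z\,z^j(1-z)^jP_{AB}(z),\qquad
S(L)=\min_{j\ge0}\,[\Phi(j)+jL].
\]
With $\sinh\alpha=j\sqrt{Y/4c}$, elementary integration gives
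\begin{equation}\label{param}
L(j)\equiv-\Phi'(j)=\frac{c}{j^2}\big(2\alpha-1+e^{-2\alpha}\big),\qquad
S(L(j))=\frac{4c\alpha}{j}=2\sqrt{cY}\,\frac{\alpha}{\sinh\alpha}.
\end{equation}
For $L\ge Y/2$ one has $S=2\sqrt{cY}$. At fixed $L$ and $Y$, the function $S$ is
proportional to $\sqrt c$.

\medskip\noindent
{\bf Result 1.} \emph{For every shower of the form (\ref{W}), the following hold as
$Y\to\infty$.}
\begin{itemize}
\item[(a)] \emph{Intermediate region. For $L=\lambda\ln Y$, uniformly for $\lambda$ in compact
subsets of $(0,\infty)$, and with $j=j(\lambda)$,}
\begin{equation}\label{Nmid}
N_A(k)={\cal A}_A(j)\,\frac{Y^{I(\lambda)-1}}{\sqrt{\ln Y}}\,[1+o(1)],\qquad
{\cal A}_A(j)=\frac{Z(j)\,[H(j)r(j)]_A}{j^2\sqrt{2\pi\gamma''(j)}} .
\end{equation}
\emph{The mean number $N^\parallel_A$ of partons with $x\ge e^{-L}$ obeys}
\begin{equation}\label{Npar}
\frac{N_A}{N_A^\parallel}=\frac{\chi_A(j)}{Y}\,[1+o(1)],\qquad
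\chi_A(j)=\frac{[H(j)r(j)]_A}{j\,r_A(j)} .
\end{equation}
\item[(b)] \emph{Soft region. For every $\eta>0$ there is an $M$ such that
$|\ln N_A-S(L)|\le\eta S(L)$ for all $L\ge M\ln Y$, including $k=0$.}
\item[(c)] \emph{Hard region. For every $\eta>0$ and $0<\kappa<1/4$ there is an $\varepsilon>0$
such that, for $\ln(1/\kappa)\le L\le\varepsilon\ln Y$, the ratio of $-\ln N_A$ to
$G\ln Y\,\ln(\ln Y/L)$ lies between $1-\eta$ and $1+\eta$.}
\end{itemize}

The proofs use the moments $T_A(j)=\mean{\sum(k_\perp/Q)^j}=\int e^{-jy}\mu(\dd y)$, where
$\mu$ is the mean distribution of $y=\ln(Q/k_\perp)$. The direction of a final parton is
a sum $\bth=\sum_n\bk_n$ over the splittings in its ancestry, with
$|\bk_n|=(1-z_n)e^{-t_n}$. In particular
\begin{equation}\label{kin}
|\bth|\le\sum_n|\bk_n|\le\ln(1/x)\le Y .
\end{equation}

\paragraph{Intermediate region.}
The first step is to control the vector sum of the recoils. Let $p=\min(1,\sigma/2)$.
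For vectors with $|{\bf a}|\ge|{\bf a}'|$,
\[
\big||{\bf a}+{\bf a}'|^j-|{\bf a}|^j-|{\bf a}'|^j\big|\le C\,|{\bf a}'|^p\,|{\bf a}|^{\sigma-p}.
\]
This follows from the mean value theorem if $|{\bf a}'|\le|{\bf a}|/2$, and is immediate otherwise.
Add the recoils one at a time and use (\ref{kin}). For any $\epsilon>0$ this gives
\begin{equation}\label{pair}
\Big||\bth|^j-\sum_n|\bk_n|^j\Big|\le C_\epsilon\,x^{-\epsilon}\sum_{m<n}|\bk_m|^p|\bk_n|^p .
\end{equation}

Introduce the operators
\[
{\cal G}_{j,p}=\int_0^\infty\!\dd t\,e^{-pt}\,U_t^j,\qquad
({\cal H}_{j,p}v)_A(s)=\sum_B\int\!\dd z\,W_{AB}\,z^j(1-z)^p\,v_B(s+\ln z).
\]
By Eq.~(\ref{Ut}), ${\cal G}$ preserves a bound $O(\bar s^\beta)$. By Eq.~(\ref{Wexp}),
${\cal H}$ improves it to $O(\bar s^{\beta-1})$. Now multiply (\ref{pair}) by $x^\sigma$, sum over
the final partons, and average. Decomposing at the two marked splittings bounds the right-hand
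side by a constant times
\[
({\cal G}_{\sigma-\epsilon,p}{\cal H}_{\sigma-\epsilon,p})^2\,u(\sigma-\epsilon)
=O\big(Y^{\gamma(\sigma-\epsilon)-2}\big),
\]
which is $O(Y^{\gamma(\sigma)-3/2})$ for small $\epsilon$.

The single-recoil term $\mean{\sum x^j\sum_n|\bk_n|^j}$ equals
${\cal G}_{j,j}{\cal H}_{j,j}u(j)$. Equation~(\ref{Wexp}) and the bound on $u'$ give
${\cal H}_{j,j}u=h+O(\bar s^{\gamma(\sigma)-3/2})$, with $h=H(j)u/\bar s$. An integration by parts in
$t$ gives $j\,{\cal G}_{j,j}h=h+{\cal G}_{j,j}\cL_jh$, and $\cL_jh=O(\bar s^{\gamma(\sigma)-2})$ by
Eq.~(\ref{loc}). Therefore
\begin{equation}\label{Tas}
T(j)=\frac{H(j)\,u(j,Y)}{j\,Y}+O\big(Y^{\gamma(\sigma)-3/2}\big).
\end{equation}

To invert the moments, take $\sigma=j(\lambda)$. Let $\varphi$ be continuous and integrable, with a
compactly supported Fourier transform $\hat\varphi(\tau)=\int\varphi(y)e^{i\tau y}\dd y$. Then
\[
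\int\!\varphi(y-L)\,e^{-\sigma y}\mu(\dd y)
=\int\!\frac{\dd\tau}{2\pi}\,\hat\varphi(\tau)\,e^{i\tau L}\,T_A(\sigma+i\tau)
=\big[\hat\varphi(0)+o(1)\big]\frac{Z\,(Hr)_A\,Y^{\gamma(\sigma)-1}}{\sigma\sqrt{2\pi\gamma''\ln Y}} .
\]
The last step is a Gaussian integration around the saddle point $\tau=0$. All other terms are
suppressed by a power of $Y$, by Eqs.~(\ref{uas}) and (\ref{Tas}).

The function $e^{\sigma y}{\bf 1}_{y\le0}$ lies between two such functions $\varphi$ whose integrals
are arbitrarily close to $1/\sigma$~\cite{GV}. Rescaling $y$ makes this uniform in $\sigma$.
Multiplication by $e^{\sigma L}$ then gives Eq.~(\ref{Nmid}). The same inversion applied to $u$
gives Eq.~(\ref{Npar}).

\paragraph{Soft region.}
Uniformly for $0\le j\le1$,
\begin{equation}\label{Tsoft}
\ln T_A(j)=\Phi(j)+O(\ln Y).
\end{equation}
The upper bound follows from Eqs.~(\ref{usoft}) and (\ref{kin}). For the lower bound, require
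the first splitting to occur at $t\le1$ with $1/3\le z\le2/3$. This has probability at least
$Y^{-C}$, since the total rate is $O(\ln Y)$. The daughters start at a scale above $Y-3$, and
$|\bk_1|\ge1/(3e)$. The average of $\ln|\bk_1+{\bf a}|$ over the azimuth of $\bk_1$ is
$\ln\max(|\bk_1|,|{\bf a}|)$. By Jensen's inequality, the average of $|\bth|^j$ is thus at least
$|\bk_1|^j$, whatever the later recoils are. Equation~(\ref{usoft}) for the daughters now gives the
lower bound.

From Eq.~(\ref{param}), $L(j)\sim(c/j^2)\ln Y$ at fixed $j>0$, and
$S(M\ln Y)\sim2\sqrt{cM}\ln Y$. For large $M$, all the values of $j$ needed below are therefore
smaller than one, and $O(\ln Y)$ is an arbitrarily small fraction of $S$. The upper bound in (b)
follows by minimizing $N_A\le e^{jL}T_A(j)$ over $j$.

For the lower bound let $\eta<1/4$ and $L_1=\min(L,Y/2)$. Choose $j$ with $L(j)=(1-\eta)L_1$, and put
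$j'=\eta j/8$. Since $j^2L(j)$ increases with $j$,
\[
L(j-j')\le(1-\eta/2)L_1,\qquad L(j+j')\ge(1-5\eta/4)L_1 .
\]
Consider the probability measure $e^{-jy}\mu(\dd y)/T_A(j)$. Markov's inequality for $e^{\pm j'y}$,
with Eq.~(\ref{Tsoft}) and the convexity of $\Phi$, bounds the weight outside
$[(1-2\eta)L_1,L_1]$ by
\[
2\,Y^C\exp(-\eta^2jL_1/16).
\]
Since $L(j)\le(1-\eta)Y/2$, the parameter $\alpha$ is bounded away from zero.
Equation~(\ref{param}) and the concavity of $S$ then give $jL_1\ge S(L)/C_\eta$. For large $M$
the weight outside the interval is thus below $1/2$, and
\[
\ln N_A\ge\Phi(j)+(1-2\eta)\,jL_1-O(\ln Y)\ge(1-2\eta)S(L)-O(\ln Y).
\]
As $\eta$ is arbitrary, this proves (b).

\paragraph{Hard region.}
Set $j=\ln Y/L$, so that $1/\varepsilon\le j\le\ln Y$. By (\ref{kin}),
$k_\perp/Q\le x\ln(1/x)\le\sqrt x$. Hence $N_A\le e^{2jL}u_A(j,Y)=Y^2u_A(j,Y)$, and
Eq.~(\ref{uhard}) gives the upper bound.

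For the lower bound define $d>0$ by $e^{-3d}=4\kappa$. With probability at least $Y^{-C}$, the
first splitting occurs at $t\le d$, has $z(1-z)\ge e^{-d}/4$, and contains a quark. This quark
ends with $k_\perp\ge k$ if two further conditions hold. The first is $|\bth|\ge|\bk_1|$. Its
conditional probability is at least $1/2$, by the symmetry of the later azimuths. The second is that
the later emissions from the quark line satisfy
\[
\sum\ln(1/z)\le L_2\equiv L-\ln4-2d,\qquad\text{where}\quad L_2\ge L/C_\kappa .
\]

Forbid the emissions with $1-z>\zeta=j^{-1-\eta}$. Their rate is at most
$[1+o(1)][G\ln(1/\zeta)+C]/s$ for $s\geq s_1=\sqrt{\ln Y}$, and $O(\ln s_1)$ below. Since $s$
decreases at least at unit speed, the veto factor along any history is at least
\[
\exp\big\{-[1+o(1)]\,[(1+\eta)G\ln j+C]\ln Y\big\}.
\]
In the process with these emissions removed, Eq.~(\ref{Wexp}) bounds the mean of $\sum\ln(1/z)$ by
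$C\zeta\ln^2\!\zeta\,\ln Y\le CL\,j^{-\eta}\ln^2\!j$. This is below $L_2/2$ for small
$\varepsilon$, so the second condition holds there with probability at least $1/2$. Multiplying the
factors proves (c).

\subsection{Modification by the medium}
\label{s:ratio}

Let $R_A(k)=N_A^{\rm med}(k)/N_A^{\rm vac}(k)$. The labels v and m refer to vacuum and medium, and
$\lambda_{\rm v,m}=-\gamma_{\rm v,m}'(1)$.

\medskip\noindent
{\bf Result 2.} \emph{For a persistent medium, the curves $\gamma_{\rm v}(j)$ and $\gamma_{\rm m}(j)$ have
exactly one common tangent. Its slope $-\lambda_\times$ and its points of contact satisfy}
\[
\lambda_{\rm v}<\lambda_\times<\lambda_{\rm m},\qquad j_{\rm v}<1<j_{\rm m}.
\]
\emph{Equation~(\ref{main}) holds with}
\begin{equation}\label{const}
\Delta=j_{\rm m}-j_{\rm v},\qquad
{\cal K}=\big[{\cal A}_A^{\rm med}(j_{\rm m})/{\cal A}_A^{\rm vac}(j_{\rm v})\big]^{1/\Delta}.
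\end{equation}
\emph{For any $\xi>1$ and $0<\kappa<1/4$, and all sufficiently large $Y$,}
\begin{equation}\label{single}
R_A(k)>1\quad(0\le k\le k_\times/\xi),\qquad R_A(k)<1\quad(\xi k_\times\le k\le\kappa Q).
\end{equation}

To prove this, I first show that $\gamma_{\rm m}-\gamma_{\rm v}$ has the sign of $1-j$. That is also
the sign of $\psi_j(z)=z^j+(1-z)^j-1$. In vacuum, the row sums $\Sigma_A$ of $K$ satisfy
\[
(r_g-r_q)\Big(\frac{K_{qg}}{r_q}+\frac{K_{gq}}{r_g}\Big)=\Sigma_g-\Sigma_q
=\frac b2\int_0^1\!\dd z\,\psi_j(z)\sum_B(P_{gB}-P_{qB}).
\]
The sum over $B$ is at least $4N_c-5C_F>0$. So $r_g-r_q$ has the sign of $1-j$ for the vacuum
eigenvector. With this eigenvector and $\delta K=K_{\rm m}-K_{\rm v}$,
\[
(\delta K\,r)_q=b\!\int\!\dd z\,\delta P_q\big[\psi_j\,r_q+(1-z)^j(r_g-r_q)\big],\qquad
(\delta K\,r)_g=\frac b2\!\int\!\dd z\,\delta P_g\,\psi_j\,r_g .
\]
Both components have the sign of $1-j$, and the second has a simple zero at $j=1$. The identity
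$(\gamma_{\rm m}-\gamma_{\rm v})\,l_{\rm m}\cdot r=l_{\rm m}\cdot\delta K\,r$ then gives the claimed sign, as
well as $\lambda_{\rm m}>\lambda_{\rm v}$.

Common tangents correspond to zeros of $D=I_{\rm m}-I_{\rm v}$. Since $\gamma(1)=0$, each $I$ obeys
$I(\lambda)\le\lambda$, with equality only at $\lambda=-\gamma'(1)$. Hence
$D(\lambda_{\rm v})<0<D(\lambda_{\rm m})$. A common tangent lies below both convex curves, so
$\gamma_{\rm m}\ge\gamma_{\rm v}$ at $j_{\rm v}$ and $\gamma_{\rm m}\le\gamma_{\rm v}$ at $j_{\rm m}$. This means
$j_{\rm v}\le1\le j_{\rm m}$, and either equality would force $\lambda_{\rm v}=\lambda_{\rm m}$. Thus
$D'=j_{\rm m}-j_{\rm v}>0$ at every zero of $D$, and the zero is unique.

In the intermediate region, Eq.~(\ref{Nmid}) gives
\[
\ln R_A=D(\lambda)\ln Y+\ln({\cal A}^{\rm med}_A/{\cal A}^{\rm vac}_A)+o(1).
\]
Expanding around the simple zero $\lambda_\times$ yields Eqs.~(\ref{main}) and (\ref{const}). It also gives
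(\ref{single}) for $\varepsilon\le\lambda\le M$, with any fixed $\varepsilon$ and $M$. Outside this range,
parts (b) and (c) of Result~1 apply, with $S\propto\sqrt{1+f}$ and $G\propto1+f$:
\[
\frac{\ln N_A^{\rm med}}{\ln N_A^{\rm vac}}\simeq
\begin{cases}\sqrt{1+f}&\text{in the soft region, where }N_A^{\rm vac}\gg1,\\
1+f&\text{in the hard region, where }N_A^{\rm vac}\ll1.\end{cases}
\]
The accuracy is arbitrarily good for large $M$ and small $\varepsilon$. This completes the proof.

\medskip
The same expansion shows that the longitudinal yields cross at $x_\times\propto Y^{-\lambda_\times}$,
with the same exponent. By Eq.~(\ref{Npar}), the amplitudes $Z$ cancel between the two crossovers:
\begin{equation}\label{link}
\frac{k_\times}{x_\times Q}\to
\big[\chi_A^{\rm med}(j_{\rm m})/\chi_A^{\rm vac}(j_{\rm v})\big]^{1/\Delta}.
\end{equation}
This relation involves neither the cutoff nor $\rho$. Equation~(\ref{Nmid}) also gives the yield in a bin
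$[k,ak]$ with fixed $a>1$, which is $(1-a^{-j})N_A(k)[1+o(1)]$. Binned spectra therefore cross with the
same two exponents.

For the model of Ref.~\cite{BW}, with $h_j=\int_0^1\dd z\,(1-z^j)/(1-z)$ the harmonic number,
\begin{align*}
K_{qq}&=bC_F\Big[\tfrac32-2(1+f)h_j-\tfrac1{j+1}-\tfrac1{j+2}\Big],\\
K_{qg}&=bC_F\Big[\tfrac{2(1+f)}j-\tfrac2{j+1}+\tfrac1{j+2}\Big],\qquad
K_{gq}=bn_f\Big[\tfrac1{j+1}-\tfrac2{j+2}+\tfrac2{j+3}\Big],\\
K_{gg}&=2bN_c\Big[(1+f)\big(\tfrac1j-h_j\big)+\tfrac{11}{12}-\tfrac2{j+1}+\tfrac1{j+2}-\tfrac1{j+3}\Big]-\tfrac{bn_f}3 .
\end{align*}
Evaluating these closed forms for $n_f=3$ and $f=1$, the value of $f$ used in Ref.~\cite{B1}, gives
\[
\lambda_\times\approx2.3,\qquad j_{\rm v}\approx0.78,\qquad j_{\rm m}\approx1.20,\qquad\Delta\approx0.42 .
\]
The constant in Eq.~(\ref{link}) is then about $0.35$ for gluon jets. Note that $K(j)$ has a pole at $j=-1$,
so its small-$x$ expansion around $j=0$ converges only for $|j|<1$. Since $j_{\rm m}>1$, the
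crossover lies outside the range of that expansion, whatever its order.

For a low-scale medium, $K$, $H$ and $r$ coincide with their vacuum values. Result~1(a) and $Z(1)=1$
then give the following.

\medskip\noindent
{\bf Result 3.} \emph{For a low-scale medium, uniformly in the intermediate region, the transverse and
longitudinal modifications agree and are the same for quark and gluon jets:}
\[
R_A(QY^{-\lambda})\to\frac{Z^{\rm med}(j(\lambda))}{Z^{\rm vac}(j(\lambda))},\qquad
\frac{N_A^{\parallel\,\rm med}}{N_A^{\parallel\,\rm vac}}\to\frac{Z^{\rm med}(j(\lambda))}{Z^{\rm vac}(j(\lambda))}.
\]
\emph{Whatever the strength and shape of the modification, both ratios tend to one at
$\lambda=\lambda_{\rm v}$. For $n_f=3$, $\lambda_{\rm v}=(8\pi^2-18)/45\approx1.35$.}

\medskip
In this region such a medium thus changes the $k_\perp$ spectrum only through the degradation of parton
energies. This makes precise the reduction of broadening anticipated in Ref.~\cite{BW}. I do not claim that
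$\lambda_{\rm v}$ is the only point where the ratio equals one in this case.

All these statements concern partons and are asymptotic. The expansion parameter at the crossover is
$1/\ln Y$, so they should not be read as numerical predictions at $Y\approx6$. The cutoff must satisfy
$Q_0>\Lambda_{\rm QCD}$, and the constant ${\cal K}$ depends on it through $Z$. Finally, the medium enters
only through rates that depend on $z$ and the local scale. Rates that depend separately on energy, angle and
position, and the loss of energy to the medium, are left open.

\end{document}
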